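\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of scattering for the critical 2-D NLS]{A short proof of scattering for the critical 2-D NLS with exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahouri, Ibrahim and Perelman that radial solutions of the 2-D nonlinear Schr\"odinger equation with exponential growth scatter in $H^1$ at the critical level of the Hamiltonian. A virial identity for the high frequencies shows that the nonlinearity is integrable on space-time. It follows that a fixed part of the energy stays at bounded frequencies for all time, and the problem becomes subcritical. The proof needs no Orlicz space, profile decomposition or sharp logarithmic inequality.
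\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the result}

\subsection{Setting of the problem and main result}
This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
&i\partial_t u+\Delta u=f(u),\qquad (t,x)\in\R\times\R^2,\\
&u(0)=u_0\in H^1_{rad}(\R^2),
\end{aligned}
\right.
\end{equation}
where $u$ is complex valued and
$$
f(u)=\big(\e^{4\pi|u|^2}-1-4\pi|u|^2\big)u .
$$
The associated mass and Hamiltonian are
$$
M=\int_{\R^2}|u|^2\,dx,\qquad H=\int_{\R^2}\big(|\nabla u|^2+F(u)\big)\,dx,
$$
with $F(u)=\frac1{4\pi}\big(\e^{4\pi|u|^2}-1-4\pi|u|^2-8\pi^2|u|^4\big)\geq0$.

Colliander, Ibrahim, Majdoub and Masmoudi \cite{CIMM} identified $H=1$ as the critical level. When $H(u_0)\leq1$, there is a unique global solution $u\in C(\R,H^1)$, and it conserves $M$ and $H$. (The paper \cite{CIMM} keeps the cubic term in $f$; both nonlinearities are treated in \cite[Section 5]{Az}.) Throughout, \emph{solution} refers to this one. It is radial by uniqueness, and
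\begin{equation}\label{cons}
\|u(t)\|_{L^2}^2=M,\qquad \|\nabla u(t)\|_{L^2}^2\leq1\qquad\text{for all }t\in\R.
\end{equation}
It also obeys the interaction Morawetz estimate of Colliander, Grillakis and Tzirakis \cite{CGT} and of Planchon and Vega \cite{PV}:
\begin{equation}\label{apriori}
\|u\|_{L^4(\R,L^8)}\leq C\|u\|_{L^\infty(\R,L^2)}^{3/4}\|\nabla u\|_{L^\infty(\R,L^2)}^{1/4}.
\end{equation}
For this estimate with the present nonlinearity, see \cite{IMMN} or \cite[Section 2]{Az}.

Using \eqref{apriori}, Ibrahim, Majdoub, Masmoudi and Nakanishi \cite{IMMN} proved scattering for $H<1$. Their argument depends on $\|\nabla u(t)\|_{L^2}$ staying away from $1$, which is no longer guaranteed when $H=1$. That case was settled for radial data by Bahouri, Ibrahim and Perelman \cite{BIP}, and our aim is to give a simpler proof of their theorem. The proof covers $H<1$ at the same time.

\begin{thm}[\cite{BIP}]\label{main}
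Let $u_0\in H^1_{rad}(\R^2)$ satisfy $H(u_0)\leq1$, and let $u$ be the solution of \eqref{NLS}. Then $u\in L^4(\R,W^{1,4}(\R^2))$, and there are $v_\pm\in H^1_{rad}(\R^2)$ such that
$$
\lim_{t\to\pm\infty}\|u(t)-\e^{it\Delta}v_\pm\|_{H^1}=0 .
$$
\end{thm}

Apart from global existence and \eqref{apriori}, which are also taken as known in \cite{BIP}, the only result we import is the Strichartz inequality.

\subsection{General scheme of the proof}
The proof in \cite{BIP}, the only earlier one we know of, studies the free evolution of $u(t_n)$ along a sequence $t_n\to\infty$. If its Orlicz norm stays below the critical value, a bootstrap argument gives scattering. If not, the profile decomposition of \cite{BMM} identifies a Moser bubble, and two further cases are analysed according to the time at which the bubble forms.

We show instead that the energy never comes close to concentrating. There are three steps. In the first, which contains the main point, we prove that
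\begin{equation}\label{L1intro}
f(u)\in L^1(\R\times\R^2).
\end{equation}
In dimension two, the virial identity with weight $(1+|x|^2)^{1/2}$ contains a quadratic term of the wrong sign, which we neutralize by removing the low frequencies of $u$. This produces an error of size $|f(u)|$, whereas the favourable nonlinear term has size $|u||f(u)|$ near the origin. The error is therefore absorbed where $|u|$ is large. Elsewhere it is $O(|u|^5)$, which is integrable by \eqref{apriori}.

In the second step, \eqref{L1intro} and the Duhamel formula show that $|\widehat u(t,\xi)|$ never exceeds $|\widehat u_0(\xi)|$ by more than a constant. So the mass cannot accumulate at $\xi=0$, and a fixed annulus of frequencies carries a fixed amount of kinetic energy at all times. In the third step we use the resulting gap: the high frequencies have kinetic energy uniformly below $1$, and the H\"older and Strichartz inequalities give scattering.

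Several ingredients come from earlier work. The virial identity is that of Lin and Strauss \cite{LS}. Morawetz estimates truncated to high frequencies, and the use of frequency-localized mass to prevent concentration, appear in the work of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}; truncated one-particle estimates for radial solutions appear in \cite{TVZ,Mur}. Controlling $|f(u)|$ by $|u||f(u)|$ where $|u|$ is large is a device of Strauss \cite{St70}. The gain in exponential integrability when some energy fails to concentrate is a principle of Lions \cite{Lions}, and our last step is a variant of the subcritical argument of \cite{IMMN}. The closest antecedent of \eqref{L1intro} is in \cite{BIP} itself. There the nonlinearity is split into a quintic part, controlled by \eqref{apriori}, and a part supported in the unit disc, controlled on time intervals of length one by a virial identity. What we add is the bound on the whole time axis and the uniform gap deduced from it.

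\subsection{Layout of the paper}
Section \ref{tools} collects two elementary inequalities and the Strichartz estimates. Section \ref{virial} contains the virial identity and a scattering criterion. The three steps are carried out in Section \ref{proof}.

We write $A\lesssim B$ for $A\leq CB$. Constants may depend on the solution and on parameters already fixed, but not on time. We set $\jap x=(1+|x|^2)^{1/2}$ and $(g,h)=\Re\int_{\R^2}g\bar h\,dx$, and $p'$ is the exponent conjugate to $p$. The Fourier transform is normalized to be unitary. For $N>0$, we denote by $P_N$ the Fourier multiplier with symbol ${\bf 1}_{\{|\xi|\leq N\}}$, and $Q_N=1-P_N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bern}
\|P_Nv\|_{L^\infty}+\|\nabla P_Nv\|_{L^\infty}\leq C_N\|v\|_{L^2}.
\end{equation}

\section{Technical tools}\label{tools}

\subsection{Exponential integrability of radial functions}
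Integrating $\partial_r|v|^2$ from $|x|$ to infinity gives the radial estimate of Strauss \cite{St77}:
\begin{equation}\label{radial}
|v(x)|\leq C|x|^{-1/2}\|v\|_{H^1},\qquad v\in H^1_{rad}(\R^2).
\end{equation}
We shall measure the nonlinearity by means of
$$
W(v)=|v|^4\e^{4\pi|v|^2},\qquad Z(v)=\big(|v|^2+|v|^4\big)\e^{4\pi|v|^2}.
$$
The power series of $f$ and $F$ show that
\begin{equation}\label{point}
|f(v)|+|\nabla f(v)|\lesssim W(v)\big(|v|+|\nabla v|\big)\quad\text{and}\quad 3F(v)\leq|v||f(v)|.
\end{equation}

\begin{lem}\label{exp}
Let $B,N,\gamma>0$ and $1\leq k<1/\gamma$. If $v\in H^1_{rad}(\R^2)$ satisfies $\|v\|_{H^1}\leq B$ and $\|\nabla Q_Nv\|_{L^2}^2\leq\gamma$, then
$$
\|Z(v)\|_{L^k}\leq C(B,N,\gamma,k).
$$
\end{lem}

\begin{proof}
On $\{|x|\geq1\}$, the function $v$ is bounded by \eqref{radial}, so $Z(v)^k\lesssim|v|^2$. For $0<|x|<1$, we apply \eqref{bern} to $P_Nv$, and \eqref{radial} on the unit circle to the radial function $Q_Nv$. Together with the Cauchy--Schwarz inequality, this gives
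$$
|v(x)|\leq C+\int_{|x|}^1|\partial_rQ_Nv|\,dr\leq C+\Big(\frac{\gamma}{2\pi}\log\frac1{|x|}\Big)^{1/2}.
$$
Hence $Z(v)\lesssim|x|^{-2\theta}$ on the unit disc for each $\theta>\gamma$. It remains to take $\theta<1/k$.
\end{proof}

\subsection{A weighted Poincar\'e inequality for high frequencies}

\begin{lem}\label{poinc}
There is an absolute constant $C$ such that, for all $N\geq1$ and all $w\in H^1(\R^2)$ with $P_Nw=0$,
$$
\|\jap x^{-3/2}w\|_{L^2}\leq \frac CN\,\|\jap x^{-3/2}\nabla w\|_{L^2}.
$$
\end{lem}

\begin{proof}
Fix a Schwartz function $\phi$ of integral $1$ whose Fourier transform is supported in the unit disc. Since $P_Nw=0$, we have $\int\phi(y)w(x-y/N)\,dy=0$, and thus
\begin{align*}
w(x)&=\int_{\R^2}\phi(y)\big(w(x)-w(x-y/N)\big)\,dy\\
&=\frac1N\int_0^1\!\int_{\R^2}\phi(y)\,y\cdot\nabla w(x-\sigma y/N)\,dy\,d\sigma .
\end{align*}
Multiply by $\jap x^{-3/2}$, which is at most $C\jap y^{3/2}\jap{x-\sigma y/N}^{-3/2}$, and apply Minkowski's inequality.
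\end{proof}

\subsection{Linear Schr\"odinger equation}
A pair $(q,r)$ is admissible if $2\leq r<\infty$ and $\frac1q+\frac1r=\frac12$. We use the Strichartz estimates in the following form (see \cite{Caz}). If $(q,r)$ and $(\tilde q,\tilde r)$ are admissible, $i\partial_tw+\Delta w=g$ on an interval $I$, and $t_0\in I$, then
\begin{equation}\label{str}
\|w\|_{L^q(I,W^{1,r})}\leq C\big(\|w(t_0)\|_{H^1}+\|g\|_{L^{\tilde q'}(I,W^{1,\tilde r'})}\big),
\end{equation}
where $C$ depends only on the exponents.

The next lemma serves only to justify the computations that follow.

\begin{lem}\label{local}
Let $u$ be a solution of \eqref{NLS} with $H\leq1$, and let $I$ be a compact interval. Then $f(u)\in L^\infty(I,L^1\cap L^2)$, and $u\in L^q(I,W^{1,r})$ for every admissible pair $(q,r)$.
\end{lem}

\begin{proof}
The set $u(I)$ is compact in $H^1$, so $\sup_{t\in I}\|\nabla Q_Nu(t)\|_{L^2}\to0$ as $N\to\infty$. By Lemma \ref{exp}, $Z(u)\in L^\infty(I,L^k)$ for all $1\leq k<\infty$. As $W\leq Z$, it follows from \eqref{point} and H\"older's inequality that $f(u)\in L^\infty(I,L^1\cap L^2\cap W^{1,4/3})$. Now apply \eqref{str} with $\tilde q=\tilde r=4$.
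\end{proof}

\section{Virial identity and scattering in the absence of concentration}\label{virial}

\subsection{Virial identity}
Let $a(x)=\jap x$. A direct computation gives
\begin{equation}\label{weight}
|\nabla a|\leq1,\quad D^2a\geq\jap x^{-3}\,{\rm Id},\quad \Delta a=\jap x^{-1}+\jap x^{-3},\quad|\Delta^2a|\leq C\jap x^{-3}.
\end{equation}
In particular, $0<\Delta a\leq2$ everywhere and $\Delta a\geq1$ on the unit disc. The operator
$$
A=2\nabla a\cdot\nabla+\Delta a
$$
is skew-symmetric and bounded from $H^1$ to $L^2$. We set
$$
\cV(w)=\Im\int_{\R^2}\bar w\,Aw\,dx,\qquad\text{so that}\quad|\cV(w)|\leq2\|w\|_{L^2}\|\nabla w\|_{L^2}.
$$

\begin{lem}\label{vir}
There is an absolute constant $N_0\geq1$ with the following property. Suppose that $w\in C([t_1,t_2],H^1)$ solves $i\partial_tw+\Delta w=g$ with $g\in L^1([t_1,t_2],L^2)$, and that $P_{N_0}w=0$. Then
$$
\cV(w(t_2))-\cV(w(t_1))\geq2\int_{t_1}^{t_2}(g,Aw)\,dt .
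$$
\end{lem}

\begin{proof}
Assume first that $w$ is smooth in $x$. Since $A$ is skew-symmetric,
$$
\frac d{dt}\cV(w)=2\Im\int_{\R^2}\partial_t\bar w\,Aw\,dx=2(g,Aw)-2(\Delta w,Aw).
$$
Integration by parts gives
\begin{align*}
-2(\Delta w,2\nabla a\cdot\nabla w)&=4\int D^2a(\nabla w,\nabla\bar w)\,dx-2\int\Delta a\,|\nabla w|^2\,dx,\\
-2(\Delta w,(\Delta a)w)&=2\int\Delta a\,|\nabla w|^2\,dx-\int\Delta^2a\,|w|^2\,dx .
\end{align*}
Consequently
\begin{equation}\label{ident}
\cV(w(t_2))-\cV(w(t_1))=\int_{t_1}^{t_2}\big(2(g,Aw)+\cB(w)\big)\,dt,
\end{equation}
where
$$
\cB(w)=\int_{\R^2}\big(4D^2a(\nabla w,\nabla\bar w)-\Delta^2a\,|w|^2\big)\,dx .
$$
For general $w$, we obtain \eqref{ident} by applying it to $P_Rw$ and $P_Rg$ and letting $R\to\infty$. Finally, \eqref{weight} and Lemma \ref{poinc} yield
$$
\cB(w)\geq\big(4-CN_0^{-2}\big)\int_{\R^2}\jap x^{-3}|\nabla w|^2\,dx,
$$
which is nonnegative if $N_0$ is large enough.
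\end{proof}

\subsection{$H^1$-scattering in the absence of concentration}

\begin{lem}\label{scat}
Let $u$ be a solution of \eqref{NLS} with $H\leq1$. Assume that, for some $N>0$ and $0<\gamma<1$,
\begin{equation}\label{gap}
\|\nabla Q_Nu(t)\|_{L^2}^2\leq\gamma\qquad\text{for all }t\in\R .
\end{equation}
Then the conclusions of Theorem \ref{main} hold for $u$.
\end{lem}

\begin{proof}
Choose $s\geq2$ so large that $\frac1k:=1-\frac3{2s}>\gamma$. By Lemma \ref{exp}, $\|Z(u(t))\|_{L^k}$ is bounded on $\R$. Since $W(u)\leq|u|^{4/s}Z(u)$ and $\frac1{s'}=\frac1{2s}+\frac1k$, H\"older's inequality gives
$$
\|W(u(t))\|_{L^{s'}}\leq\|u(t)\|_{L^8}^{4/s}\,\|Z(u(t))\|_{L^k}\lesssim\|u(t)\|_{L^8}^{4/s}.
$$
Thus $W(u)\in L^s(\R,L^{s'})$ by \eqref{apriori}.

The pair $(q,r)=(2s',2s)$ is admissible, and it satisfies $\frac1{q'}=\frac1s+\frac1q$ and $\frac1{r'}=\frac1{s'}+\frac1r$. So \eqref{point} implies that, on every interval $I$,
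\begin{equation}\label{nonlin}
\|f(u)\|_{L^{q'}(I,W^{1,r'})}\lesssim\|W(u)\|_{L^s(I,L^{s'})}\|u\|_{L^q(I,W^{1,r})}.
\end{equation}
Combining this with \eqref{str} and \eqref{cons}, we find a constant $C_1$ independent of $I$ such that
$$
\|u\|_{L^q(I,W^{1,r})}\leq C_1+C_1\|W(u)\|_{L^s(I,L^{s'})}\|u\|_{L^q(I,W^{1,r})}.
$$
Split $\R$ into finitely many intervals $J$ with $C_1\|W(u)\|_{L^s(J,L^{s'})}\leq\frac12$. If $I\subset J$ is compact, the left-hand side is finite by Lemma \ref{local}, and hence at most $2C_1$. Therefore $u\in L^q(\R,W^{1,r})$, and $f(u)\in L^{q'}(\R,W^{1,r'})$ by \eqref{nonlin}.

Another application of \eqref{str} gives $u\in L^4(\R,W^{1,4})$. Applied to the Duhamel term, \eqref{str} also gives
$$
\|\e^{-it_2\Delta}u(t_2)-\e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\|f(u)\|_{L^{q'}([t_1,t_2],W^{1,r'})}.
$$
The right-hand side tends to $0$ as $t_1,t_2\to+\infty$ or $t_1,t_2\to-\infty$. So $\e^{-it\Delta}u(t)$ has limits $v_\pm$ in $H^1_{rad}(\R^2)$.
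\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $u$ be as in Theorem \ref{main}. We may assume that $M>0$.

\subsection{First step: integrability of the nonlinearity}

\begin{prop}\label{L1}
We have
$$
L:=\int_\R\int_{\R^2}|f(u)|\,dx\,dt\leq C(M).
$$
\end{prop}

\begin{proof}
Write $P=P_{N_0}$ and $Q=Q_{N_0}$. By Lemma \ref{local}, we can apply Lemma \ref{vir} to $w=Qu$ and $g=Qf(u)$. In view of \eqref{cons}, this gives
\begin{equation}\label{upper}
\int_{-T}^T\big(f(u),QAQu\big)\,dt\leq2\sqrt M\qquad\text{for all }T>0 .
\end{equation}
We bound the integrand from below, starting from
$$
QAQu=Au-(APu+PAQu).
$$
By \eqref{bern}, \eqref{weight} and the boundedness of $A:H^1\to L^2$, there is $K=K(M)$ such that, at all times,
$$
\|APu+PAQu\|_{L^\infty}\leq K .
$$
For the main term, we use $2\Re\big(f(u)\nabla\bar u\big)=\nabla F(u)$, an integration by parts and \eqref{point}:
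$$
(f(u),Au)=\int_{\R^2}\Delta a\,\big(|u||f(u)|-F(u)\big)\,dx\geq\frac23\int_{\R^2}\Delta a\,|u||f(u)|\,dx .
$$
Hence
\begin{equation}\label{lower}
\big(f(u),QAQu\big)\geq\int_{\R^2}\Big(\frac23\,|u|\,\Delta a-K\Big)|f(u)|\,dx .
\end{equation}

By \eqref{radial} and \eqref{cons}, we can fix $\Lambda=\Lambda(M)\geq2(K+1)$ such that $|u(t,x)|\leq\Lambda$ whenever $|x|\geq1$. At a point where $|u|>\Lambda$, we then have $|x|<1$, so $\Delta a\geq1$ and the bracket in \eqref{lower} is at least $1$. At a point where $|u|\leq\Lambda$, the bracket is at least $-K$ and $|f(u)|\leq C(\Lambda)|u|^5$. In both cases,
$$
\Big(\frac23\,|u|\,\Delta a-K\Big)|f(u)|\geq|f(u)|-C(M)|u|^5 .
$$
Since $\int|u|^5\,dx\leq\|u\|_{L^2}\|u\|_{L^8}^4$, we deduce from \eqref{upper} and \eqref{lower} that
$$
\int_{-T}^T\int_{\R^2}|f(u)|\,dx\,dt\leq2\sqrt M+C(M)\sqrt M\,\|u\|_{L^4(\R,L^8)}^4 .
$$
The proposition follows from \eqref{apriori} on letting $T\to\infty$.
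\end{proof}

\subsection{Second step: the mass stays in a fixed annulus of frequencies}

\begin{prop}\label{annulus}
There are $0<\lambda<N$ such that
$$
\int_{\lambda<|\xi|\leq N}|\widehat u(t,\xi)|^2\,d\xi\geq\frac M3\qquad\text{for all }t\in\R .
$$
\end{prop}

\begin{proof}
On the Fourier side, the Duhamel formula reads
$$
\e^{it|\xi|^2}\,\widehat u(t,\xi)=\widehat u_0(\xi)-i\int_0^t\e^{i\tau|\xi|^2}\,\widehat{f(u)}(\tau,\xi)\,d\tau .
$$
By Proposition \ref{L1}, it follows that $|\widehat u(t,\xi)|\leq|\widehat u_0(\xi)|+L$. Therefore
$$
\|P_\lambda u(t)\|_{L^2}\leq\|P_\lambda u_0\|_{L^2}+\sqrt\pi\,\lambda L .
$$
The right-hand side does not depend on $t$ and tends to $0$ with $\lambda$. We can thus fix $\lambda>0$ such that $\|P_\lambda u(t)\|_{L^2}^2\leq M/3$ for all $t$. By \eqref{cons}, we also have $\|Q_Nu(t)\|_{L^2}^2\leq N^{-2}\leq M/3$ once $N>\lambda$ is large enough. The total mass being $M$, at least $M/3$ lies in the annulus.
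\end{proof}

\subsection{Third step: end of the proof}
By Proposition \ref{annulus} and \eqref{cons}, we have for all $t\in\R$
$$
\|\nabla Q_Nu(t)\|_{L^2}^2=\|\nabla u(t)\|_{L^2}^2-\int_{|\xi|\leq N}|\xi|^2|\widehat u(t,\xi)|^2\,d\xi\leq1-\frac{\lambda^2M}3 .
$$
So \eqref{gap} holds for some $\gamma<1$, and Lemma \ref{scat} completes the proof of Theorem \ref{main}. \qed

\begin{rem}
The argument is quantitative. If $\lambda_0>0$ is such that $\|P_{\lambda_0}u_0\|_{L^2}^2\leq M/4$, then $\lambda$, $N$ and $\gamma$ can be chosen in terms of $M$ and $\lambda_0$ alone. Hence $\|u\|_{L^4(\R,W^{1,4})}\leq C(M,\lambda_0)$.
\end{rem}

\begin{rem}
Radial symmetry is essential to our first step, where it confines the set $\{|u|>\Lambda\}$ to the unit disc. We make no claim about nonradial data with $H=1$.
\end{rem}

\end{document}
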